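\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prb}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Tight Bounds on the Number of\\
Closest Pairs in Vertical Slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cut a set of $n$ points in $\R^d$, for a constant $d \geq 2$, into $m$
vertical strips of $n/m$ points each, and record the closest pair of every
union of consecutive strips. Biniaz \emph{et al.} proved that the largest
possible number of different pairs is $\Theta(m^2)$ for $m = O(\sqrt{n})$
and $\Theta(n \log(m^2/n))$ for $m = \omega(\sqrt{n})$. We give a short
proof that relies on no outside result. The upper bound is a direct
charging argument, with no well-separated pair decomposition and no
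recurrence. The lower bound comes from one formula that works for all $m$
and is checked by comparing decimal digits.

We also give an elementary version of their linear-size data structure,
which finds the closest pair in a vertical query slab in
$O(n^{1/2+\eps})$ time.
\end{abstract}

\section{Introduction}

Fix a dimension $d \geq 2$. A hyperplane in $\R^d$ is \emph{vertical} if it
is orthogonal to the first coordinate axis, and a \emph{vertical slab} is
the region between two such hyperplanes. We consider sets $S$ of $n$ points
in \emph{general position}: their first coordinates are distinct, and so
are their pairwise Euclidean distances.

Let $m$ be a divisor of $n$, as in~\cite{biniaz}, and put $b = n/m$. Choose
$m+1$ vertical hyperplanes so that each of the $m$ slabs between
consecutive ones has $b$ points of $S$ in its interior. We call these slabs
\emph{strips} and number them $0,1,\ldots,m-1$ from left to right. For
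$0 \leq i \leq j < m$, let $S[i,j]$ consist of the points of $S$ in strips
$i,\ldots,j$. Define
\[ A(S,m) = \{ \mbox{closest pair of } S[i,j] : 0 \leq i \leq j < m \} ,
\]
where the closest pair of a single point is the symbol $\infty$. Let
$f_d(n,m)$ be the maximum of $|A(S,m)|$ over all such sets $S$. Our purpose
is to give a simpler proof of the following theorem.

\begin{thm}[Biniaz \emph{et al.}~\cite{biniaz}]
\label{thm-main1}
For every constant $d \geq 2$ and for $1 \leq m \leq n$, we have
\begin{enumerate}
\item $f_d(n,m) = \Theta(m^2)$ when $m = O(\sqrt{n})$,
\item $f_d(n,m) = \Theta(n \log(m^2/n))$ when $m = \omega(\sqrt{n})$,
\item and hence $f_d(n,n) = \Theta(n \log n)$.
\end{enumerate}
\end{thm}

We treat all values of $m$ together. For each power of two $W$, we count
the closest pairs whose two points are between $W$ and $2W-1$ strips apart.
There are always $O(\min(mW,n))$ of them, and a single point set attains
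this bound for all $W \leq m/4$ at once. Summing over $W$ gives the theorem.

\subsection{Motivation and related work}

A data structure for range closest pair queries can store every pair that
is the answer to some query, provided there are few such pairs. For
vertical slabs in the plane, Sharathkumar and Gupta~\cite{sg} proved that
there are $O(n \log n)$ of them. Xue \emph{et al.}~\cite{xue} used this to
obtain $O(n \log n)$ space and $O(\log n)$ query time. In any constant
dimension, Chan and Pratt~\cite{cp} gave a quadtree-based word-RAM
structure of size $O(n \log n)$ for closest pair queries in time windows,
which become vertical slabs when time is the first coordinate.

The upper bound in~\cite{biniaz} has two steps. The linear-size
well-separated pair decomposition of Callahan and Kosaraju~\cite{ck} shows
that $O(n)$ closest pairs cross any one vertical hyperplane, and a
divide-and-conquer recurrence is then solved. Lemma~\ref{lem-charge}
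replaces both steps. It gives each point two radii, charges each pair to
the endpoint with the smaller radius, and compares volumes. This way of
counting is borrowed from the study of sphere-of-influence graphs;
see~\cite{gps,nps}. What we add is the choice of radii.

The lower bound in~\cite{biniaz} has three cases: an incremental
construction for $n \geq m(m+1)$, a padded version of it for the remaining
$m \leq 3\sqrt{n}$, and a padded union of translated projections of
hypercubes for $m > 3\sqrt{n}$. Our point set is a variant of the last one,
and we take two ideas from it: the horizontal offsets are small odd numbers
times powers of two, and larger offsets get much smaller distances. Writing
the heights digit by digit, as in the bit-reversal (van der Corput)
sequence, fills every strip exactly. It removes the cases and the padding,
and it reduces the verification to a parity check.

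The paper~\cite{biniaz} also contains the following result, which we
reprove for completeness.

\begin{thm}[Biniaz \emph{et al.}~\cite{biniaz}]
\label{thm-main2}
For all constants $d \geq 2$ and $\eps > 0$, a set $S$ of $n$ points in
$\R^d$ can be stored in $O(n)$ space so that, given a vertical slab $Q$,
the closest pair of $S \cap Q$ is found in $O(n^{1/2+\eps})$ time.
\end{thm}

\subparagraph{Organization.}
Sections~\ref{secupper} and~\ref{seclower} prove Theorem~\ref{thm-main1}.
Section~\ref{secds} proves Theorem~\ref{thm-main2}, and
Section~\ref{secfuture} mentions questions that we do not settle.

\subparagraph{Notation and Terminology.}
Points are ordered from left to right by their first coordinates, and
logarithms are binary. The elements of $A(S,m)$ are called \emph{answers}.
A pair of points in strips $i$ and $j$ has \emph{span} $|i-j|$. With $n$
and $m$ fixed, we write
\[ T(x) = \sum_{W \in \{1,2,4,\ldots\},\ W \leq x} \min(mW,n) .
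\]
We will show that $T(m)/14 \leq f_d(n,m) \leq (2 \cdot 3^d + 1)\, T(m)$.

\section{Upper bounds on $f_d(n,m)$}
\label{secupper}

A closest pair of a set is also the closest pair of every subset that
contains it. Therefore,
\begin{equation}
\label{eq-own}
\mbox{an answer with points in strips $i \leq j$ is the closest pair of
$S[i,j]$.}
\end{equation}
In particular, at most $m$ answers have any given span. For large spans,
the next lemma does better.

\begin{lem}
\label{lem-charge}
For every integer $W \geq 1$, at most $2 \cdot 3^d\, n$ answers have their
span in $[W,2W)$.
\end{lem}

\begin{proof}
Call two points of $S$ \emph{neighbors} if their span is less than $W$. Let
$R(p)$ be the smallest distance from $p$ to a neighbor on its right, and
let $L(p)$ be the smallest distance from $p$ to a neighbor on its left. If
there is no such neighbor, use the diameter of $S$ instead.

Let $pq$ be an answer with $p$ in strip $i$, $q$ in strip $j$, and
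$W \leq j-i < 2W$. The right neighbors of $p$ and the left neighbors of $q$
all belong to $S[i,j]$. By~(\ref{eq-own}),
\[ \|p-q\| \leq \min( R(p) , L(q) ) .
\]
Charge $pq$ to $p$ if $R(p) \leq L(q)$, and to $q$ otherwise.

Now fix a point $p$, say in strip $i$, and put $r = R(p)$. Let $X$ be the
set of points $q$ to the right of $p$ for which $pq$ is charged to $p$.
Each $q \in X$ satisfies $\|p-q\| \leq r \leq L(q)$. Since $X$ lies in the
$W$ strips $i+W,\ldots,i+2W-1$, any two of its points are neighbors. Thus,
if $q',q \in X$ and $q'$ is to the left of $q$, then
\[ \|q-q'\| \geq L(q) \geq r .
\]
The open balls of radius $r/2$ around the points of $X$ are therefore
disjoint, and they lie in the ball of radius $3r/2$ around $p$. Comparing
volumes gives $|X| \leq 3^d$. Symmetrically, $p$ is charged for at most
$3^d$ answers whose other point is to its left.
\end{proof}

\begin{thm}
\label{thm-upper}
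We have $f_d(n,m) \leq (2 \cdot 3^d + 1)\, T(m)$.
\end{thm}

\begin{proof}
The single strips give at most $m \leq T(m)$ answers. By~(\ref{eq-own}),
every other answer has positive span, which lies in $[W,2W)$ for some power
of two $W \leq m$. For each such $W$, there are at most
$\min(mW, 2 \cdot 3^d\, n)$ answers, by~(\ref{eq-own}) and
Lemma~\ref{lem-charge}. These bounds add up to at most
$2 \cdot 3^d\, T(m)$.
\end{proof}

\section{Lower bounds on $f_d(n,m)$}
\label{seclower}

We are free to make the strips very thin, so only the heights of the points
matter. Each strip gets one point for each of the $b$ odd numbers
$u = 1,3,\ldots,2b-1$. In strip $i$, this point has height
\[ y(u,i) = u^2 + (i \bmod u) +
   \sum_{s \in \{u,2u,4u,\ldots\}}
   \left( \lfloor i/s \rfloor \bmod 2 \right) \cdot 10^{-s} .
\]
Read $y(u,i)$ as a decimal number. Its integer part $u^2 + (i \bmod u)$
lies in $[u^2,(u+1)^2)$, and so it determines both $u$ and $i \bmod u$.
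After the decimal point, digit number $s$ is the parity of
$\lfloor i/s \rfloor$ if $s \in \{u,2u,4u,\ldots\}$, and it is $0$
otherwise. For example, these are the heights for $n=16$ and $m=8$.

\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$i$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ \\
\hline
\hline
$u=1$ & $1$ & $1.1$ & $1.01$ & $1.11$ & $1.0001$ & $1.1001$ & $1.0101$
& $1.1101$ \\
\hline
$u=3$ & $9$ & $10$ & $11$ & $9.001$ & $10.001$ & $11.001$ & $9.000001$
& $10.000001$ \\
\hline
\end{tabular}
\end{center}

Call a positive integer \emph{good} if its odd part (its largest odd
divisor) is less than $2b$.

\begin{lem}
\label{lem-digits}
Let $w$ be a good integer with odd part $u$, and let $0 \leq i < m-w$.
Among the heights in strips $i,\ldots,i+w$, the unique closest pair
consists of $y(u,i)$ and $y(u,i+w)$.
\end{lem}

\begin{proof}
Say that two heights \emph{split at} $0$ if their integer parts differ.
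Otherwise, say that they split at $t \geq 1$ if they first differ in digit
number $t$. All digits after the decimal point are $0$ or $1$. Hence two
heights that split at $t$ differ by at least $\frac{8}{9} \cdot 10^{-t}$
and, if $t \geq 1$, by at most $\frac{10}{9} \cdot 10^{-t}$. A later split
thus means a strictly smaller difference. It suffices to show that the
stated pair splits at $w$ and all other pairs split earlier.

Take the heights $y(v,j)$ and $y(v',j')$ of two different points, with
$i \leq j \leq j' \leq i+w$. They split at $0$ unless $v=v'$ and $j'-j$ is
a positive multiple of $v$. In that case, let $t$ be the largest of
$v,2v,4v,\ldots$ that divides $j'-j$. For $s \in \{v,2v,4v,\ldots,t\}$, the
integer
\[ \lfloor j'/s \rfloor - \lfloor j/s \rfloor = (j'-j)/s
\]
is even if $s<t$ and odd if $s=t$. So the two heights split at $t$, and
$t \leq j'-j \leq w$. Equality $t=w$ holds exactly when $j=i$, $j'=i+w$,
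and $v$ is the odd part of $w$.
\end{proof}

\begin{thm}
\label{thm-lower}
We have $f_d(n,m) \geq T(m)/14$.
\end{thm}

\begin{proof}
Let strip $i$ be given by $i\eta \leq x_1 \leq (i+1)\eta$, and put into it
the $b$ points
\[ \left( (i+\tfrac{1}{2})\,\eta ,\ y(u,i) ,\ 0,\ldots,0 \right) ,
   \qquad u = 1,3,\ldots,2b-1 .
\]
As $\eta \to 0$, distances tend to differences of heights.
Lemma~\ref{lem-digits} asserts finitely many strict inequalities between
these differences. They therefore hold for the distances when $\eta>0$ is
small, and they survive a slight perturbation into general position. The
resulting set $S$ has $m-w$ answers of span $w$, for every good $w<m$.

Let $W \leq m/4$ be a power of two. For each odd $u < 2W$, exactly one of
$u,2u,4u,\ldots$ lies in $[W,2W)$. This interval thus contains $\min(W,b)$
good integers. Each of them is less than $m/2$, and so it is the span of
more than $m/2$ answers. Summing over $W$ gives
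\[ |A(S,m)| \geq \sum_{W \leq m/4} \frac{m}{2} \min(W,b)
   = \frac{1}{2}\, T(m/4) .
\]
If $m \geq 4$, the sum $T(m)$ has two more terms than $T(m/4)$, and each
term is at most twice the previous one. Hence
$T(m) \leq (1+2+4)\, T(m/4)$, which proves the claim. If $m \leq 3$, then
$T(m) \leq 9$ and the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main1}]
By Theorems~\ref{thm-upper} and~\ref{thm-lower}, $f_d(n,m) = \Theta(T(m))$.
If $m \leq \sqrt{n}$, every term of $T(m)$ equals $mW$, so
$m^2 \leq T(m) < 2m^2$.

If $m > \sqrt{n}$, then $b<m$. The terms with $W \leq b$ equal $mW$, and
their sum lies in $[n,2n)$. The other
$\lfloor \log m \rfloor - \lfloor \log b \rfloor$ terms equal $n$. Since
$m/b = m^2/n$, we get
\[ T(m) = \Theta\left( n + n \log(m^2/n) \right) .
\]
This is $\Theta(m^2)$ if $m = O(\sqrt{n})$, and it is
$\Theta(n \log(m^2/n))$ if $m = \omega(\sqrt{n})$.
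\end{proof}

\section{The Data Structure}
\label{secds}

As in~\cite{biniaz,crx}, we look up the answer for most of the query slab
and search around each of the $O(\sqrt{n})$ remaining points. In place of
the point location, range reporting, and closest pair subroutines
of~\cite{biniaz}, we use a table and two classical tools: blocks on a
constant number of levels~\cite{bm}, and grids whose side is a closest pair
distance~\cite{rabin}.

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
Assume $n \geq 2$, and store $S$ in left-to-right order. Cut this list into
strips of $\lceil \sqrt{n} \rceil$ points (the last may be shorter), and
tabulate the closest pair of each union of consecutive strips. The table
has size $O(n)$.

Let $k = \lceil n^{\eps/2} \rceil$. For each of the $O(1)$ integers
$\ell \geq 0$ with $k^{\ell} \leq n$, cut the list into \emph{blocks} of
$k^{\ell}$ points, dropping an incomplete last block. Any contiguous
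sublist is the union of the maximal blocks it contains. There are at most
$2k$ of these for each $\ell$, and index arithmetic finds them in $O(k)$
time.

For a block $C$, let $\delta_C$ be its closest pair distance, with
$\delta_C = \infty$ if $|C|=1$. If $|C| \geq 2$, distribute its points over
a grid of side $\delta_C$, and store the nonempty cells in lexicographic
order. By volume, each cell holds $O(1)$ points. For any point $p$, the
points of $C$ within distance $\delta_C$ of $p$ lie in $3^d$ cells, so
binary search lists them in $O(\log n)$ time. The blocks take $O(n)$ space
in total.

Given $Q$, locate the sublist $P = S \cap Q$ by binary search. Let $M$ be
the union of the strips all of whose points are in $P$, and look up the
closest pair of $M$, if it has one. For each of the $O(\sqrt{n})$ points
$p \in P \setminus M$ and each of the $O(k)$ maximal blocks $C$ of $P$,
list the pairs $pq$ with $q \in C \setminus \{p\}$ and
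$\|p-q\| \leq \delta_C$. Return the shortest pair seen. This takes
$O(\sqrt{n}\, k \log n) = O(n^{1/2+\eps})$ time.

Every pair seen lies in $P$. If the closest pair of $P$ lies in $M$, the
table provides it. Otherwise it is a pair $pq$ with $p \in P \setminus M$
and with $q$ in some maximal block $C \subseteq P$. Then
$\|p-q\| \leq \delta_C$, so $pq$ is listed.
\end{proof}

\section{Future Work}
\label{secfuture}

Biniaz \emph{et al.}~\cite{biniaz} ask how $f_d(n,m)$ changes when the
ratio of the largest to the smallest distance is bounded, and whether
linear space allows faster queries. We settle neither question. In
particular, our heights can have $\Theta(m)$ digits.

The proof of Lemma~\ref{lem-charge} uses geometry only to bound the number
of points with mutual distances at least $r$ in a ball of radius $r$. The
upper bound therefore holds, with another constant, for any ordered set of
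points in a metric space of bounded doubling dimension. Our construction,
on the other hand, makes no use of dimensions beyond the second.

\begin{prb}
How fast does $\sup_{n,m} f_d(n,m)/T(m)$ grow with $d$?
\end{prb}

\end{document}
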